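\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Lm}{\Lambda^{(m)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Elliptic fusion rings for all simple Lie algebras]
{Elliptic Wess-Zumino-Witten fusion rings and Verlinde formulas for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen and G\"orbe found an elliptic deformation of the $\widehat{\mathfrak{su}}(n)_m$ fusion ring and of its Verlinde formula. We extend their result to every simple Lie algebra, at every level and for all positive couplings. To this end the elliptic Ruijsenaars operators of a root system are truncated to the dominant weights of level $m$, where they are shown to be normal with simple joint spectrum. The resulting ring is the Wess-Zumino-Witten fusion ring at unit coupling and its Macdonald refinement in the trigonometric limit. In every type other than $A$, the structure constants fail to remain nonnegative.
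\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The fusion ring of the Wess-Zumino-Witten model for a simple Lie algebra $\mathfrak{g}$ at level $m$ is a quotient of the character ring of $\mathfrak{g}$. It has a basis labeled by the dominant weights of level at most $m$. Its structure constants can be computed from weight multiplicities by the Kac-Walton formula, or from the Kac-Peterson $S$-matrix by the Verlinde formula \cite{kac,wal}.

Two deformations of this ring are available for arbitrary $\mathfrak{g}$. The first replaces the characters by Macdonald polynomials with parameters on the unit circle \cite{kir,che:book,die-ems:unitary}, and it underlies refined Chern-Simons theory \cite{aga-sha}. The second uses Hall-Littlewood polynomials. It was found by Korff in type $A$ \cite{kor} and carried over to the other types by van Diejen, Emsiz and Zurri\'an \cite{die-ems-zur} (see \cite{die-ems:plancherel} for its Plancherel formula).

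For $\mathfrak{g}=\mathfrak{su}(n)$, van Diejen and G\"orbe \cite{die-gor:fusion} lifted the first deformation to the elliptic level. Their ring depends on a coupling $\g>0$ and a nome $p$. It is the algebra of functions on the joint spectrum of Ruijsenaars' difference operators \cite{rui} truncated to bounded partitions \cite{die-gor:bounded}, and its structure constants obey a Verlinde formula. The proof rests on the product formulas for all coefficients of these operators, which reflect the fact that every fundamental weight of $\mathfrak{su}(n)$ is minuscule. The closest elliptic result outside type $A$ that we know of is the truncation of a single Hamiltonian of type $BC_n$ in \cite{die-gor:bc}.

Here we remove the restriction to $\mathfrak{su}(n)$. For every simple Lie algebra, every level $m\geq 1$, all positive couplings (one for each root length) and $-1<p^2<1$, we construct an elliptic fusion ring and prove a Verlinde formula for it, with a unitary $S$-matrix (Theorem \ref{verlinde:thm}). The structure constants are analytic on this entire domain, and they are limits of elliptic Littlewood-Richardson coefficients (Theorem \ref{ideal:thm}). At unit coupling they equal the Wess-Zumino-Witten fusion coefficients, whatever the value of $p$ (Theorem \ref{wzw:thm}). The twisted affine types other than $A^{(2)}_{2n}$ are covered as well, and in type $A$ one gets back the ring of \cite{die-gor:fusion}. The method also produces a nonsymmetric elliptic Verlinde algebra (Theorem \ref{nonsym:thm}). It is natural to ask whether the structure constants stay nonnegative under the deformation. We show that they do not in any type other than $A$ (Theorem \ref{sign:thm}); in type $A$ we leave this undecided. As in \cite{die-gor:fusion}, the spectrum is not obtained in closed form for general parameters.

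The commuting operators that we use are those of Komori and Hikami \cite{kom-hik,kom}, which build on work of Cherednik \cite{che:elliptic}. Most of their coefficients have no product form, and for special couplings the poles pass through the lattice to which one wants to restrict. We therefore truncate the $R$-matrices from which the operators are assembled, on a larger lattice where no pole is ever met. This lattice and its weights are elliptic versions of those in Cherednik's finite-dimensional representations of double affine Hecke algebras \cite{che:book}. Normality is then transferred from the $R$-matrices to the difference operators by means of the $R$-matrix of the longest Weyl group element. The last step, from normal operators to a Verlinde formula, follows \cite{die-gor:bounded,die-gor:fusion}.

Section \ref{sec2} reviews the difference operators, and Section \ref{sec3} establishes their truncation and normality. Eigenpolynomials and the fusion ring are constructed in Section \ref{sec4}. Section \ref{sec5} contains the Verlinde formulas. In Section \ref{sec6} we determine the degenerations and exhibit negative structure constants.

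\section{Elliptic Ruijsenaars operators for root systems}\label{sec2}

The operators of this section are known \cite{kom-hik,kom}. We include proofs because the normalizations matter later.

\subsection{Root data}
Let $R$ be a reduced irreducible crystallographic root system of rank $n$ spanning a Euclidean space $\h$, with long roots of squared length $2$. We write $W$ for the Weyl group, $w_0$ for its longest element, $Q$ and $P$ for the root and weight lattices, $R^+$ for the positive roots, $\alpha_j$ and $\varpi_j$ for the simple roots and fundamental weights, and $\Lambda$ for the cone of dominant weights. The dominance order is $\preceq$, the dominant weight in $W\nu$ is $\nu_+$, and $\mu^*=-w_0\mu$. The highest short root is $\vartheta$ (the highest root if $R$ is simply laced).

Put $\hat\alpha=u_\alpha\alpha^\vee$, where either
\begin{equation*}
u_\alpha=\tfrac12\ip{\alpha}{\alpha}\quad\text{(untwisted case)}\qquad\text{or}\qquad u_\alpha=1\quad\text{(twisted case)}.
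\end{equation*}
These vectors form a root system $\hat R$, equal to $R$ or $R^\vee$, with coroot lattice $\hat Q^\vee\subset Q$. Let $\varphi\in R$ be such that $\hat\varphi$ is the highest root of $\hat R$. Then $\hat\varphi=\varphi^\vee$, and for an integer $m\geq1$ we set
\begin{equation*}
\Lm=\{\lambda\in\Lambda\mid\ip{\lambda}{\varphi^\vee}\leq m\}.
\end{equation*}
Fix $W$-invariant couplings $\g_\alpha>0$ and let
\begin{equation*}
k_\alpha=u_\alpha\g_\alpha,\quad
\rho_\g=\frac12\sum_{\alpha\in R^+}\g_\alpha\alpha,\quad
\hat\rho=\frac12\sum_{\alpha\in R^+}k_\alpha\hat\alpha,\quad
h_\g=\ip{\rho_\g}{\hat\varphi}+k_\varphi .
\end{equation*}
Thus $\ip{\rho_\g}{\hat\alpha_j}=\ip{\hat\rho}{\hat\alpha_j^\vee}=k_j$, where $k_j=k_{\alpha_j}$.

\begin{lemma}[Estimates]\label{estimates:lem}
For $\beta\in R^+$ one has
\begin{equation*}
k_\beta\leq\ip{\rho_\g}{\hat\beta}\leq h_\g-k_\beta\quad\text{and}\quad 0<\ip{\hat\rho}{\hat\beta^\vee}<h_\g .
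\end{equation*}
Moreover, $\ip{\rho_\g}{\hat\beta}=h_\g-k_\beta$ only for $\beta=\varphi$.
\end{lemma}

\begin{proof}
The support of $\hat\beta$ contains a simple root of the same length, whence the first lower bound. The first upper bound is clear if $\hat\beta$ is long. Otherwise $\hat\beta$ lies below the highest short root $\sigma$ of $\hat R$, and $\hat\varphi-\sigma=-s_\varphi\sigma$ is a positive short root. So $\ip{\rho_\g}{\hat\beta}+k_\beta\leq\ip{\rho_\g}{\hat\varphi}<h_\g$.

Let $k_l,k_s$ be the values of $k$ on the long and short roots of $\hat R$. The maximum of $\ip{\hat\rho}{\hat\beta^\vee}$ is $h_\g-k_s$. This is immediate in the simply laced case. For $\hat R=B_n,C_n,F_4,G_2$ it is read off from the highest roots of $\hat R$ and $\hat R^\vee$, with $h_\g$ equal to $(2n-2)k_l+2k_s$, $2k_l+(2n-2)k_s$, $6k_l+6k_s$ and $3k_l+3k_s$, respectively.
\end{proof}

The affine roots are the functions $a=\alpha^\vee+l$ on $\h$, with $\alpha\in R$ and $l\in\mathbb{Z}$. Their zero sets, the walls, cut $\h$ into alcoves. The simple affine roots are $a_j=\alpha_j^\vee$ ($1\leq j\leq n$) and $a_0=\alpha_0^\vee+1$ with $\alpha_0=-\vartheta$. We denote their reflections by $s_j$ and put $k_0=k_\vartheta$. An affine root is positive if it is so on the alcove $\mathcal{A}=\{a_0,\ldots,a_n>0\}$.

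The group $\widetilde W=W\ltimes P$ acts on functions by $(wF)(x)=F(w^{-1}x)$. We write $w'$ for the linear part of $w$ and $\tau_\nu$ for the translation $x\mapsto x-\nu$, so $(\tau_\nu F)(x)=F(x+\nu)$. The length $\ell(w)$ is the size of $I(w)=\{a>0\mid w^{-1}a<0\}$, and the elements of length zero form the stabilizer $\Omega$ of $\mathcal{A}$. For $\mu\in\Lambda$ and $v\in W$ one has (cf. \cite[Chapter 2]{mac})
\begin{equation}\label{lengths}
\begin{gathered}
I(\tau_\mu)=\{\beta^\vee+l\mid\beta\in R^+,\ 0\leq l<\ip{\mu}{\beta^\vee}\},\\
\ell(\tau_\mu v)=\ell(v\tau_\mu^{-1})=\ell(\tau_\mu)+\ell(v).
\end{gathered}
\end{equation}

\subsection{$R$-matrices}
For $L>h_\g$ and $-1<p^2<1$ let
\begin{equation*}
[z]=\frac{L}{\pi}\sin\frac{\pi z}{L}\prod_{l\geq1}\frac{1-2p^{2l}\cos\frac{2\pi z}{L}+p^{4l}}{(1-p^{2l})^2},
\qquad \phi(z,y)=\frac{[z+y]}{[z][y]} .
\end{equation*}
The theta function $[z]$ is odd, positive on $(0,L)$, and satisfies $[z+L]=-[z]$. Its zeros form the lattice $\Gamma=L\mathbb{Z}+L'\mathbb{Z}$, where $p=e^{\pi iL'/L}$. In terms of the Weierstrass function of $\Gamma$,
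\begin{equation}\label{phi}
\begin{gathered}
\phi(z+L,y)=\phi(z,y),\qquad \phi(z+L',y)=e^{-2\pi iy/L}\phi(z,y),\\
\phi(z,y)\phi(z,-y)=\wp(z)-\wp(y).
\end{gathered}
\end{equation}
For $p=0$ we have $\Gamma=L\mathbb{Z}$; identities proved with the aid of $L'$ extend to this case by continuity.

For $a=\alpha^\vee+l$ put $z_a=u_\alpha a$ and $B_a=[z_a+k_\alpha]/[z_a]$. We work with finite sums $\sum_{w\in\widetilde W}f_w(x)w$ with meromorphic coefficients. The $R$-matrices are
\begin{equation}\label{Tj}
T_j(y)=B_{a_j}s_j-[k_j]\phi(z_{a_j},y)\qquad(0\leq j\leq n).
\end{equation}
Directly from the definition and Eq. \eqref{phi},
\begin{subequations}
\begin{gather}
T_j(k_j)=B_{a_j}(s_j-1),\qquad T_j(-k_j)=(1+s_j)B_{-a_j},\label{special}\\
T_j(y)T_j(-y)=[y+k_j][y-k_j]/[y]^2.\label{quadratic}
\end{gather}
\end{subequations}
Call $\xi\in\h_{\mathbb{C}}$ \emph{admissible} if $\ip{\xi}{\hat\alpha^\vee}\notin\Gamma$ for all $\alpha\in R$. By Lemma \ref{estimates:lem}, the vectors $\pm\hat\rho$ are admissible.

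\begin{lemma}[Braid Relations]\label{braid:lem}
There are unique operators $T_w(\xi)$, for $w\in\widetilde W$ and admissible $\xi$, such that $T_{s_j}(\xi)=T_j(\ip{\xi}{\hat\alpha_j^\vee})$, $T_\omega(\xi)=\omega$ for $\omega\in\Omega$, and
\begin{equation}\label{cocycle}
T_{vw}(\xi)=T_v(w'\xi)T_w(\xi)\quad\text{if}\ \ell(vw)=\ell(v)+\ell(w).
\end{equation}
The coefficient of $w$ in $T_w(\xi)$ is $\prod_{a\in I(w)}B_a$, and all other terms are lower in the Bruhat order.
\end{lemma}

\begin{proof}
Since $\Omega$ permutes the $T_j(y)$, only the braid relations need proof. Let $s_is_j$ have finite order $M\geq2$, and move the origin to a point where $a_i=a_j=0$. Let $\beta_1=\alpha_i$, $\beta_2=s_i\alpha_j,\ldots,\beta_M=\alpha_j$ be the positive roots of the rank two system, $\bar w$ the longest element of its Weyl group, and $y_r=\ip{\xi}{\hat\beta_r^\vee}$. We must show that
\begin{equation*}
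Z(\xi)=\cdots T_j(y_2)T_i(y_1)\ -\ \cdots T_i(y_{M-1})T_j(y_M)
\end{equation*}
vanishes, where both products have $M$ factors.

In $\xi$, the poles of $Z$ are at most simple and lie on $y_r\in\Gamma$. Consider the residue on $y_r=0$, where by symmetry we may take $2r\leq M+1$. On this hyperplane $y_{r+t}=-y_{r-t}$ for $0<t<r$, and $y_{2r+t}=y_{M-t}$ for $0\leq t\leq M-2r$. The factor with argument $y_r$ has the scalar residue $-[k_{\beta_r}]$. By Eq. \eqref{quadratic}, the factors with arguments $y_1,\ldots,y_{2r-1}$ thus collapse to the same scalar in both products. The remaining factors agree, so the residue is zero.

Let $\nu$ be a weight of the system $\{\pm\hat\beta_r\}$ and $E_\nu=e^{2\pi i\ip{x}{\nu}/L}$. By Eq. \eqref{phi} we have $T_s(\xi+L'\nu)=E_{s\nu}T_s(\xi)E_{-\nu}$ for $s=s_i,s_j$. Hence
\begin{equation*}
Z(\xi+L\nu)=Z(\xi),\qquad Z(\xi+L'\nu)=E_{\bar w\nu}Z(\xi)E_{-\nu}.
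\end{equation*}
All residues therefore vanish. For generic real $x$, the coefficient of $w$ in $Z$ is entire in $\xi$ with unimodular multipliers $E_{\bar w\nu-w\nu}(x)$. It is thus constant, and zero if $w\neq\bar w$. The coefficient of $\bar w$ equals $\prod_rB_{\beta_r^\vee}$ in both products.
\end{proof}

\subsection{Commuting difference operators}
For $\mu\in\Lambda$ and $\nu\in P$ let
\begin{equation*}
Y_\mu=T_{\tau_\mu}(\hat\rho),\qquad V_\nu=\prod_{\alpha\in R}\ \prod_{0\leq l<\ip{\nu}{\alpha^\vee}}B_{\alpha^\vee+l}.
\end{equation*}

\begin{proposition}[Commuting Operators]\label{operators:prp}
The operator $Y_\mu$ preserves $W$-invariant functions and acts on them as a $W$-invariant difference operator
\begin{subequations}
\begin{equation}\label{D}
D_\mu=\sum_{\nu\in P,\ \nu_+\preceq\mu}A_{\mu,\nu}(x)\tau_\nu,\qquad A_{\mu,\nu}=V_\nu\ \text{ for }\nu\in W\mu .
\end{equation}
One has $D_\lambda D_\mu=D_{\lambda+\mu}$. Moreover, $D_\vartheta=\sum_{\nu\in W\vartheta}V_\nu\tau_\nu+U$ with
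\begin{equation}\label{U}
U=-[k_\vartheta]\sum_{\nu\in W\vartheta}\phi(z_{\nu^\vee+1},y_0)\prod_{\alpha\in R,\ \ip{\nu}{\alpha}>0}B_{\alpha^\vee},\qquad y_0=-\ip{\hat\rho}{\hat\vartheta^\vee}.
\end{equation}
\end{subequations}
\end{proposition}

\begin{proof}
Let $F$ be invariant and $1\leq j\leq n$. If $\ip{\mu}{\alpha_j^\vee}>0$, then $a_j\in I(\tau_\mu)$, so $Y_\mu$ has the left factor $T_{s_j}(s_j\hat\rho)=T_j(-k_j)$. If $\ip{\mu}{\alpha_j^\vee}=0$, then $s_j\tau_\mu=\tau_\mu s_j$ gives $T_j(k_j)Y_\mu=T_{\tau_\mu}(s_j\hat\rho)T_j(k_j)$. In both cases Eq. \eqref{special} shows that $s_j$ fixes $Y_\mu F$.

An element $w$ acts on $F$ as $\tau_{-w(0)}$. If $a=\alpha^\vee+l\in I(w)$, then $l\geq0\geq a(w(0))$, so $s_aw(0)$ lies on the segment from $w(0)$ to $s_\alpha w(0)$. Therefore $w\leq\tau_\mu$ implies $(-w(0))_+\preceq\mu$. As $\tau_\mu$ is shortest in $\tau_\mu W$, only $w=\tau_\mu$ contributes to $A_{\mu,\mu}$, which thus equals $V_\mu$. A difference operator is determined by its action on invariant polynomials. This yields the $W$-invariance of $D_\mu$, and also $D_\lambda D_\mu=D_{\lambda+\mu}$, since $Y_\lambda Y_\mu=Y_{\lambda+\mu}$ by Eqs. \eqref{lengths}, \eqref{cocycle}.

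Finally, $\tau_\vartheta=s_\vartheta s_0$ with lengths adding, so $Y_\vartheta=T_{s_\vartheta}(s_\vartheta\hat\rho)T_0(y_0)$. The first factor involves only elements of $W$. Hence
\begin{equation*}
D_\vartheta=\sum_{\nu\in W\vartheta}f_\nu\bigl(B_{\nu^\vee+1}\tau_\nu-[k_\vartheta]\phi(z_{\nu^\vee+1},y_0)\bigr)
\end{equation*}
for certain functions $f_\nu$, and $f_\nu B_{\nu^\vee+1}=V_\nu$ by Eq. \eqref{D}.
\end{proof}

In type $A$ the sum \eqref{D} for $\mu=\varpi_r$ runs over $W\varpi_r$ only, and the $D_{\varpi_r}$ are the Ruijsenaars operators of \cite{die-gor:fusion}, with $\alpha=2\pi/L$.

\section{Discrete operators on the weights of level $m$}\label{sec3}

Let $\mathcal{O}$ be the space of complex-valued real-analytic functions on the torus $\h/L\hat Q^\vee$. Where $z_{a_j}(x)\in L\mathbb{Z}$, the points $x$ and $s_jx=x-z_{a_j}(x)\hat\alpha_j^\vee$ coincide on the torus, and the residues of the two terms of Eq. \eqref{Tj} cancel. So all $T_w(\xi)$ act on $\mathcal{O}$, and $D_\mu$ acts on $\mathcal{O}^W$.

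\subsection{Nodes}
Pick $\epsilon\in\mathcal{A}$. For $\nu\in P$ the point $\nu-\epsilon$ lies on no wall. Let $w_\nu\in W$ be the element for which $\bar\nu=w_\nu^{-1}(\nu-\epsilon)$ is dominant. Neither $w_\nu$ nor the alcove of $\bar\nu$ depends on $\epsilon$, and letting $\epsilon\to0$ shows that $\nu=w_\nu\nu_+$. Our nodes are the points
\begin{equation*}
x_\nu=\nu+w_\nu\rho_\g=w_\nu(\rho_\g+\nu_+),
\end{equation*}
familiar from the theory of nonsymmetric Macdonald polynomials \cite{che:book,mac}.

\begin{lemma}[Action on the Nodes]\label{nodes:lem}
Let $\nu\in P$, $0\leq j\leq n$ and $l=a_j(\nu)$.

\emph{(i)} For $\omega\in\Omega$ one has $\omega x_\nu=x_{\omega\nu}$, and $\overline{\omega\nu}$ lies in the alcove of $\bar\nu$.

\emph{(ii)} If $l=0$, then $z_{a_j}(x_\nu)=-k_j$, so $B_{a_j}(x_\nu)=0$.

\emph{(iii)} If $l>0$, then $\beta=w_\nu^{-1}\alpha_j$ is positive, $s_jx_\nu=x_{s_j\nu}$, and
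\begin{equation*}
z_{a_j}(x_\nu)=-z_{a_j}(x_{s_j\nu})=\ip{\rho_\g}{\hat\beta}+u_\beta l .
\end{equation*}
The only wall between $\bar\nu$ and $\overline{s_j\nu}$ is $\ip{\cdot}{\beta^\vee}=l$, and $\ip{\bar\nu}{\beta^\vee}<l$.
\end{lemma}

\begin{proof}
Part (i) follows from $\omega\nu-\omega\epsilon=\omega'(\nu-\epsilon)$ and $\omega\epsilon\in\mathcal{A}$. The segment from $\nu-\epsilon$ to $\nu-s_j\epsilon$ crosses exactly one wall, namely $\ip{\cdot}{\alpha_j^\vee}=l$, and $\ip{\nu-\epsilon}{\alpha_j^\vee}\in(l-1,l)$. If $l=0$, this wall bounds the Weyl chamber of $\nu-\epsilon$, so $-w_\nu^{-1}\alpha_j$ is a simple root. This gives (ii). If $l>0$, both ends of the segment lie in the same chamber. Since $s_j\nu-\epsilon=s_j'(\nu-s_j\epsilon)$, we get $w_{s_j\nu}=s_j'w_\nu$ and $\overline{s_j\nu}=w_\nu^{-1}(\nu-s_j\epsilon)$, which gives (iii).
\end{proof}

The case $l<0$ is obtained by interchanging $\nu$ and $s_j\nu$. For $\beta\in R^+$ and integers $l\geq0$ we abbreviate
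\begin{equation*}
b^\pm_{\beta,l}=\frac{[\ip{\rho_\g}{\hat\beta}+u_\beta l\pm k_\beta]}{[\ip{\rho_\g}{\hat\beta}+u_\beta l]},
\end{equation*}
so that $B_{a_j}(x_\nu)=b^+_{\beta,l}$ and $B_{a_j}(x_{s_j\nu})=b^-_{\beta,l}$ in case (iii). For $\lambda\in\Lambda$ let
\begin{equation}\label{cDelta}
c_\lambda=\prod_{\substack{\beta\in R^+\\0\leq l<\ip{\lambda}{\beta^\vee}}}\frac{1}{b^+_{\beta,l}}=\frac1{V_\lambda(\rho_\g)},\qquad
\Delta_\lambda=\prod_{\substack{\beta\in R^+\\0\leq l<\ip{\lambda}{\beta^\vee}}}\frac{b^+_{\beta,l}}{b^-_{\beta,l+1}} .
\end{equation}

\subsection{Truncation}
Unless stated otherwise, the period is from now on given by
\begin{equation}\label{tc}
\boxed{L=m+h_\g .}
\end{equation}
Lemma \ref{estimates:lem} then shows that $b^\pm_{\beta,l}$ is finite for $0\leq u_\beta l\leq m$, with
\begin{equation}\label{signs}
b^+_{\beta,l}>0\ \text{ if } u_\beta l<m,\qquad b^-_{\beta,l}>0\ \text{ if } l>0,\qquad b^+_{\varphi,m}=0 .
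\end{equation}
In particular $c_\lambda,\Delta_\lambda>0$ for $\lambda\in\Lm$. For such $\lambda$ the point $\rho_\g+\lambda$ lies in the open fundamental alcove of $W\ltimes L\hat Q^\vee$. The points of $W(\rho_\g+\Lm)$ are therefore distinct on the torus, and a function in $\mathcal{O}$ can be given arbitrary values there.

Consider the finite set
\begin{equation*}
X=\{\nu\in P\mid\ip{\bar\nu}{\varphi^\vee}<m\}.
\end{equation*}
It is stable under $\Omega$, and $\nu_+\in\Lm$ for $\nu\in X$. Also $\Lm\subset X$. Indeed, for $\lambda\in\Lm$ the number $\ip{\lambda-\epsilon}{w_\lambda\varphi^\vee}$ is less than $m$ if $w_\lambda\varphi>0$ and less than $1$ otherwise.

\begin{lemma}[Boundary Condition]\label{boundary:lem}
For $\nu\in X$ one has $0<|z_{a_j}(x_\nu)|<L$ and
\begin{equation}\label{local}
(T_j(y)F)(x_\nu)=B_{a_j}(x_\nu)F(x_{s_j\nu})-[k_j]\phi(z_{a_j}(x_\nu),y)F(x_\nu)\qquad(F\in\mathcal{O}).
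\end{equation}
Here $B_{a_j}(x_\nu)$ is positive if $s_j\nu\in X\setminus\{\nu\}$ and zero otherwise.
\end{lemma}

\begin{proof}
If $s_j\nu=\nu$, use Lemma \ref{nodes:lem} (ii). Now take a pair $\{\nu,s_j\nu\}$ that meets $X$, labeled as in Lemma \ref{nodes:lem} (iii). The wall $\ip{\cdot}{\beta^\vee}=l$ contains a dominant point $x$ with $\ip{x}{\hat\varphi}\leq m$, so $u_\beta l\leq m$. This gives the bound on $z_{a_j}$. If both members of the pair belong to $X$, then $u_\beta l<\ip{\overline{s_j\nu}}{\hat\beta}<m$ and $b^\pm_{\beta,l}>0$. If not, then $(\beta,l)=(\varphi,m)$, the member in $X$ is $\nu$, and $B_{a_j}(x_\nu)=b^+_{\varphi,m}=0$.
\end{proof}

Thus every $T_w(\xi)$ descends to a matrix acting on functions on $X$.

\begin{proposition}[Truncated Operators]\label{truncation:prp}
For all $\g>0$ and $\mu\in\Lambda$ there is a unique real matrix, again denoted by $D_\mu$, such that
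\begin{equation*}
(D_\mu F)(\rho_\g+\lambda)=\sum_{\kappa\in\Lm}(D_\mu)_{\lambda,\kappa}F(\rho_\g+\kappa)\qquad(F\in\mathcal{O}^W,\ \lambda\in\Lm).
\end{equation*}
These matrices satisfy $D_\lambda D_\mu=D_{\lambda+\mu}$ and are real-analytic in $(\g,p^2)$.
\end{proposition}

\begin{proof}
The left side equals $(Y_\mu F)(x_\lambda)$. Apply Eq. \eqref{local} along a reduced word for $\tau_\mu$ and use $F(x_\nu)=F(\rho_\g+\nu_+)$. No denominator vanishes, by Lemmas \ref{estimates:lem} and \ref{boundary:lem}. Uniqueness, and with it the product rule, holds because the values of $F$ on $\rho_\g+\Lm$ are arbitrary.
\end{proof}

\subsection{Triangularity}
We call a pair $(L,\g)$, not necessarily subject to Eq. \eqref{tc}, \emph{free} if no nontrivial element of $W\ltimes L\hat Q^\vee$ maps a point of $\rho_\g+P$ into $\rho_\g+P$. We call $\g$ \emph{generic} if the pair $(m+h_\g,\g)$ is free and has $b^+_{\beta,l}\neq0$ for all $(\beta,l)\neq(\varphi,m)$.

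Generic couplings are dense. Indeed, the others solve one of the countably many affine equations
\begin{gather*}
w\rho_\g+(m+h_\g)\gamma=\rho_\g+\nu\qquad\bigl((w,\gamma)\neq(1,0),\ \nu\in P\bigr),\\
\ip{\rho_\g}{\hat\beta}+k_\beta+u_\beta l=N(m+h_\g)\qquad\bigl((\beta,l)\neq(\varphi,m),\ N\in\mathbb{Z}\bigr).
\end{gather*}
None holds identically in $\g$. For the second this follows from Lemma \ref{estimates:lem}, and for the first from the fact that $\rho_\g/h_\g$ lies in an open alcove of $W\ltimes\hat Q^\vee$.

\begin{lemma}[Matrix Elements]\label{elements:lem}
Let $(L,\g)$ be free and $\lambda\in\Lambda$. Then $A_{\mu,\kappa-\lambda}$ is regular at $\rho_\g+\lambda$, and it vanishes there if $\kappa\notin\Lambda$. If moreover $L=m+h_\g$ and $\lambda\in\Lm$, then its value is $(D_\mu)_{\lambda,\kappa}$ for $\kappa\in\Lm$ and zero otherwise.
\end{lemma}

\begin{proof}
If $z_{\alpha^\vee+l}(x)=NL$ with $N\in\mathbb{Z}$, then $s_\alpha x+NL\hat\alpha^\vee=x+l\alpha$. Freeness thus excludes all poles on $W\rho_\g+P$. It also allows us to prescribe $F\in\mathcal{O}^W$ on any finite subset of $\rho_\g+P$. By Lemma \ref{nodes:lem}, the value $(Y_\mu F)(x_\lambda)$ is a finite linear combination of values of $F$ on $\rho_\g+\Lambda$. Now compare with Eq. \eqref{D} and Proposition \ref{truncation:prp}.
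\end{proof}

By continuity from generic couplings, we conclude that for all $\g>0$ and $\mu\in\Lm$
\begin{equation}\label{triangular}
(D_\mu)_{0,\mu}=1/c_\mu\quad\text{and}\quad(D_\mu)_{0,\kappa}=0\ \text{ unless }\kappa\preceq\mu .
\end{equation}

\subsection{Normality}
Let $\ell^2(\Lm,\Delta)$ carry the inner product $\sum_\lambda f_\lambda\overline{\tilde f_\lambda}\Delta_\lambda$.

\begin{theorem}[Adjoints]\label{adjoint:thm}
For all $\g>0$, the adjoint of $D_\mu$ in $\ell^2(\Lm,\Delta)$ is $D_{\mu^*}$. In particular, the matrices $D_\mu$ are normal.
\end{theorem}

\begin{proof}
For $\nu\in X$ and $F,G\in\mathcal{O}$ put
\begin{equation}\label{nabla}
\nabla_\nu=\prod_{\beta\in R^+}\ \prod_{0<l<\ip{\bar\nu}{\beta^\vee}}\frac{b^+_{\beta,l}}{b^-_{\beta,l}},\qquad
(F,G)=\sum_{\nu\in X}F(x_\nu)G(x_\nu)\nabla_\nu .
\end{equation}
The weights $\nabla_\nu$ are positive by Eq. \eqref{signs}. Lemma \ref{nodes:lem} gives $\nabla_{\omega\nu}=\nabla_\nu$, and $\nabla_\nu B_{a_j}(x_\nu)=\nabla_{s_j\nu}B_{a_j}(x_{s_j\nu})$ when $\nu,s_j\nu\in X$. So $\omega$ is orthogonal and $T_j(y)$ is symmetric for this bilinear form. With Eq. \eqref{cocycle} we get
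\begin{equation}\label{transpose}
(T_w(\xi)F,G)=(F,T_{w^{-1}}(-w'\xi)G).
\end{equation}

Next let $\mathcal{S}=T_{w_0}(-\hat\rho)$. It has the left factor $T_j(-k_j)$ for each $j\geq1$, so $w\mathcal{S}=\mathcal{S}$ for all $w\in W$. Knowing its coefficient of $w_0$, we infer that
\begin{equation*}
(\mathcal{S}F)(x)=\sum_{w\in W}C(wx)F(wx),\qquad C=\prod_{\alpha\in R^+}B_{-\alpha^\vee}.
\end{equation*}
For $\lambda\in\Lm$, the value $(\mathcal{S}F)(\rho_\g+\lambda)=(\mathcal{S}F)(x_\lambda)$ depends only on the $F(x_\nu)$ with $\nu\in X$. The other terms of the sum must then vanish, which leaves
\begin{equation}\label{S-sum}
(\mathcal{S}F)(\rho_\g+\lambda)=\sum_{\nu\in X,\ \nu_+=\lambda}C(x_\nu)F(x_\nu).
\end{equation}
We claim that for these $\nu$
\begin{equation}\label{CDelta}
C(x_\nu)\Delta_\lambda=C_0\nabla_\nu,\qquad C_0=\prod_{\beta\in R^+}b^+_{\beta,0}>0 .
\end{equation}
To see this, fix $\beta\in R^+$ and let $N=\ip{\lambda}{\beta^\vee}$. If $w_\nu\beta>0$, then $N\geq1$, the root contributes $b^-_{\beta,N}$ to $C(x_\nu)$, and $l$ runs over $1,\ldots,N-1$ in Eq. \eqref{nabla}. If $w_\nu\beta<0$, it contributes $b^+_{\beta,N}$ and $l$ runs over $1,\ldots,N$. Either way, the factors belonging to $\beta$ on the two sides of Eq. \eqref{CDelta} agree.

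Write $\{F,G\}=\sum_{\lambda\in\Lm}F(\rho_\g+\lambda)G(\rho_\g+\lambda)\Delta_\lambda$. Eqs. \eqref{S-sum} and \eqref{CDelta} show that $\mathcal{S}F$ takes arbitrary values on $\rho_\g+\Lm$, and that $\{\mathcal{S}F,G\}=C_0(F,G)$ for $G\in\mathcal{O}^W$. In the identity $\tau_\mu w_0=w_0\tau_{\mu^*}^{-1}$ the lengths add on both sides, so $Y_\mu\mathcal{S}=\mathcal{S}\,T_{\tau_{\mu^*}^{-1}}(-\hat\rho)$. Eq. \eqref{transpose} now yields
\begin{equation*}
\{Y_\mu\mathcal{S}F,G\}=C_0\bigl(T_{\tau_{\mu^*}^{-1}}(-\hat\rho)F,G\bigr)=C_0(F,Y_{\mu^*}G)=\{\mathcal{S}F,Y_{\mu^*}G\}.
\end{equation*}
As the matrices are real, this proves the theorem.
\end{proof}

\section{Eigenpolynomials and the elliptic fusion ring}\label{sec4}

\subsection{Eigenpolynomials}
Two situations are treated at once. In the \emph{truncated} one, $\Lambda'=\Lm$, Eq. \eqref{tc} holds, and $\g>0$ is arbitrary. In the \emph{untruncated} one, $\Lambda'=\Lambda$, the pair $(L,\g)$ is free, no $b^+_{\beta,l}$ vanishes, and $(D_\mu)_{\lambda,\kappa}=A_{\mu,\kappa-\lambda}(\rho_\g+\lambda)$. By Lemma \ref{elements:lem}, these row-finite matrices again satisfy $D_\lambda D_\mu=D_{\lambda+\mu}$ and Eq. \eqref{triangular}.

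Let $\mathcal{R}=\mathbb{R}[\mathrm{e}_1,\ldots,\mathrm{e}_n]$ and $\mathrm{e}_\mu=\prod_j\mathrm{e}_j^{\ip{\mu}{\alpha_j^\vee}}$. We write $H\mapsto H(D)$ for the homomorphism $\mathrm{e}_\mu\mapsto D_\mu$, and $\mathcal{I}$ for its kernel. Dominant weights below an element of $\Lambda'$ lie in $\Lambda'$. The unitriangular system
\begin{equation}\label{P}
\mathrm{e}_\mu=\sum_{\kappa\in\Lambda',\ \kappa\preceq\mu}(D_\mu)_{0,\kappa}\,c_\kappa P_\kappa\qquad(\mu\in\Lambda')
\end{equation}
therefore defines polynomials $P_\mu=\mathrm{e}_\mu+(\text{lower terms})$.

\begin{proposition}[Basis]\label{basis:prp}
The cosets of $P_\lambda$, $\lambda\in\Lambda'$ form a basis of $\mathcal{R}/\mathcal{I}$, and for $H\in\mathcal{R}$
\begin{equation}\label{multiplication}
HP_\lambda\equiv\sum_{\kappa\in\Lambda'}\frac{c_\kappa}{c_\lambda}H(D)_{\lambda,\kappa}P_\kappa\pmod{\mathcal{I}}.
\end{equation}
\end{proposition}

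\begin{proof}
Let $r(H)$ be the row of $H(D)$ with index $0$. By Eq. \eqref{P} and induction, $r(c_\lambda P_\lambda)$ is the unit vector at $\lambda$. Hence $r(c_\lambda P_\lambda H)$ is the row of $H(D)$ with index $\lambda$. By commutativity this row vanishes whenever $r(H)$ does. So $\ker r=\mathcal{I}$, and both claims follow by applying $r$.
\end{proof}

In the untruncated situation the $P_\lambda$ span $\mathcal{R}$, so $\mathcal{I}=0$. We define the \emph{elliptic Littlewood-Richardson coefficients} by
\begin{equation*}
P_\lambda P_\mu=\sum_{\kappa\in\Lambda}c^\kappa_{\lambda,\mu}(L,\g;p)P_\kappa .
\end{equation*}
They are meromorphic in $(L,\g)$.

\subsection{Fusion ring}
In the truncated situation we write $\mathcal{I}=\mathcal{I}^{(m)}$ and call $\mathcal{R}^{(m)}=\mathcal{R}/\mathcal{I}^{(m)}$ the \emph{elliptic fusion ring}. Its structure constants in the basis $P_\lambda$, $\lambda\in\Lm$ are
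\begin{equation}\label{N}
N^\kappa_{\lambda,\mu}(\g;p)=\frac{c_\kappa}{c_\lambda}P_\mu(D)_{\lambda,\kappa}.
\end{equation}
By Proposition \ref{truncation:prp} they are real-analytic for all $\g>0$ and $-1<p^2<1$.

\begin{theorem}[Fusion Ideal]\label{ideal:thm}
For generic $\g$, the untruncated polynomials $P_\mu$ and the coefficients $c^\kappa_{\lambda,\mu}$ are regular at $L=m+h_\g$. At this value, the $P_\mu$ with $\mu\in\Lm$ coincide with the truncated ones, and those with $\mu\notin\Lm$ form a basis of $\mathcal{I}^{(m)}$. Consequently, for every $\g>0$ and $\lambda,\mu,\kappa\in\Lm$,
\begin{equation}\label{limit}
N^\kappa_{\lambda,\mu}(\g;p)=\lim_{\substack{\mathrm{c}\to\g\\ \mathrm{c}\ \mathrm{generic}}}c^\kappa_{\lambda,\mu}(m+h_{\mathrm{c}},\mathrm{c};p).
\end{equation}
\end{theorem}

\begin{proof}
Fix a generic $\g$ and let $L$ vary near $L_0=m+h_\g$. All but countably many $L$ belong to the untruncated situation, where
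\begin{equation}\label{psi}
\mathrm{e}_\mu P_\lambda=\sum_{\kappa\in\Lambda}\psi^\mu_{\lambda,\kappa}P_\kappa,\qquad
\psi^\mu_{\lambda,\kappa}=\frac{c_\kappa}{c_\lambda}A_{\mu,\kappa-\lambda}(\rho_\g+\lambda).
\end{equation}
The factor $b^+_{\varphi,m}$ has a simple zero at $L_0$, and all other $b^+_{\beta,l}$ are finite and nonzero there. So $c_\lambda$ is finite and nonzero at $L_0$ for $\lambda\in\Lm$, and has a simple pole otherwise. By Lemma \ref{elements:lem}, the function $A_{\mu,\kappa-\lambda}(\rho_\g+\lambda)$ is regular at $L_0$ and vanishes there if $\lambda\in\Lm$, $\kappa\notin\Lm$. All $\psi^\mu_{\lambda,\kappa}$ are thus regular at $L_0$, and they vanish there if $\lambda\notin\Lm$, $\kappa\in\Lm$.

Taking $\lambda=0$ in Eq. \eqref{psi}, we see that the $P_\mu$ remain a unitriangular basis of $\mathcal{R}$ at $L_0$, which extends the truncated family. Those with $\mu\notin\Lm$ span an ideal $\mathcal{J}$. In the basis $c_\lambda P_\lambda$ of $\mathcal{R}/\mathcal{J}$, multiplication by $\mathrm{e}_\mu$ is given by the truncated matrix $D_\mu$. Hence $\mathcal{J}=\mathcal{I}^{(m)}$. Eq. \eqref{limit} follows from the continuity of $N^\kappa_{\lambda,\mu}$.
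\end{proof}

\begin{corollary}[Pieri Rules]\label{pieri:cor}
Let $\lambda,\varpi\in\Lm$ with $\varpi$ minuscule or equal to $\vartheta$. Then in $\mathcal{R}^{(m)}$
\begin{equation*}
P_\lambda P_\varpi=N^\lambda_{\lambda,\varpi}P_\lambda+\sum_{\substack{\nu\in W\varpi\\\lambda+\nu\in\Lm}}P_{\lambda+\nu}
\prod_{\substack{\beta\in R^+\\\ip{\lambda+\nu}{\beta^\vee}\leq l<\ip{\lambda}{\beta^\vee}}}b^+_{\beta,l}\,b^-_{\beta,l+1}.
\end{equation*}
Here $N^\lambda_{\lambda,\varpi}=0$ for minuscule $\varpi$, and $N^\lambda_{\lambda,\vartheta}=U(\rho_\g+\lambda)-U(\rho_\g)$, whose singularities in $\g$ are removable.
\end{corollary}

\begin{proof}
We have $P_\varpi=\mathrm{e}_\varpi-(D_\varpi)_{0,0}$. For generic $\g$, insert Proposition \ref{operators:prp} and Lemma \ref{elements:lem} into Eq. \eqref{N}; the displayed product equals $V_\nu(\rho_\g+\lambda)c_{\lambda+\nu}/c_\lambda$. Continuity gives the rest.
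\end{proof}

In type $A$ these are the Pieri rules of \cite{die-gor:fusion}. Since they determine the multiplication, $\mathcal{R}^{(m)}$ is then the ring constructed there, with the same basis.

\section{Verlinde algebras}\label{sec5}

\subsection{Verlinde formula}
Let $\mathbb{E}\subset\mathbb{C}^n$ be the joint spectrum of the truncated matrices $D_{\varpi_1},\ldots,D_{\varpi_n}$. For $\lambda\in\Lm$ and $\e\in\mathbb{E}$ put
\begin{equation*}
d_\lambda=c_\lambda\Delta_\lambda^{1/2},\qquad
S_{\lambda,\e}=d_\lambda P_\lambda(\e)\Bigl(\sum_{\kappa\in\Lm}d_\kappa^2|P_\kappa(\e)|^2\Bigr)^{-1/2}.
\end{equation*}

\begin{theorem}[Verlinde Formula]\label{verlinde:thm}
Let $R$ be any reduced irreducible root system, in the untwisted or the twisted case, and let $m\geq1$, $\g_\alpha>0$ and $-1<p^2<1$.

\emph{(i)} The joint spectrum is simple. Its $|\Lm|$ points are real-analytic functions of $(\g,p^2)$.

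\emph{(ii)} The zero locus of $\mathcal{I}^{(m)}$ is $\mathbb{E}$, and evaluation identifies $\mathcal{R}^{(m)}\otimes\mathbb{C}$ with the algebra of all complex functions on $\mathbb{E}$.

\emph{(iii)} The matrix $S$ is unitary, $S_{0,\e}>0$, and for $\lambda,\mu,\kappa\in\Lm$
\begin{equation}\label{verlinde}
N^\kappa_{\lambda,\mu}(\g;p)=\frac{d_\kappa}{d_\lambda d_\mu}\sum_{\e\in\mathbb{E}}\frac{S_{\lambda,\e}\,S_{\mu,\e}\,\overline{S_{\kappa,\e}}}{S_{0,\e}} .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{adjoint:thm} there is an orthogonal basis of joint eigenvectors. If $f$ has joint eigenvalue $\e$, the proof of Proposition \ref{basis:prp} gives
\begin{equation*}
f_\lambda=c_\lambda(P_\lambda(D)f)_0=c_\lambda P_\lambda(\e)f_0 .
\end{equation*}
So the joint eigenspaces are lines, and $S$ is a square matrix with orthonormal columns. Near any value of the parameters, some linear combination of the $D_{\varpi_j}$ has distinct eigenvalues. The points of $\mathbb{E}$ are therefore locally analytic, and globally so because the parameter domain is convex.

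Since the matrices are simultaneously diagonalizable, $H(D)=0$ exactly when $H$ vanishes on $\mathbb{E}$. This proves (ii). Finally, evaluate $P_\lambda P_\mu\equiv\sum_\kappa N^\kappa_{\lambda,\mu}P_\kappa$ at $\e$, substitute $P_\lambda(\e)=S_{\lambda,\e}/(d_\lambda S_{0,\e})$, and invert $S$.
\end{proof}

The prefactor in Eq. \eqref{verlinde} disappears in the basis $d_\lambda P_\lambda$. In type $A$, our $S$ differs from the $S$-matrix of \cite{die-gor:fusion} by diagonal factors.

\subsection{A nonsymmetric Verlinde algebra}
The lattice $X$ supports a Verlinde algebra of its own, an elliptic analog of those in \cite{che:book}. It depends on $n$ further real parameters, namely an admissible $\xi\in i\h$. Consider the matrices
\begin{equation*}
\mathsf{T}_j(y)=\frac{[y]}{[y+k_j]}T_j(y)\qquad(y\in i\mathbb{R}\setminus\Gamma)
\end{equation*}
on $\ell^2(X,\nabla)$; the denominator is nonzero as $0<k_j<L/2$. They obey the braid relations and $\mathsf{T}_j(y)\mathsf{T}_j(-y)=1$. The corresponding $\mathsf{T}_w(\xi)$ thus satisfy Eq. \eqref{cocycle} without any condition on lengths. In particular, $\nu\mapsto\mathsf{Y}_\nu=\mathsf{T}_{\tau_\nu}(\xi)$ is a representation of $P$.

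\begin{theorem}[Nonsymmetric Verlinde Formula]\label{nonsym:thm}
This representation is unitary and multiplicity free. The algebra spanned by the $\mathsf{Y}_\nu$ has a unique basis $Z_\nu$, $\nu\in X$ with $(Z_\nu f)(0)=\nabla_\nu^{1/2}f(\nu)$ for all $f$. Its structure constants are $\sum_fS_{\lambda,f}S_{\mu,f}\overline{S_{\kappa,f}}/S_{0,f}$, where $f$ runs through an orthonormal eigenbasis and $S_{\nu,f}=\nabla_\nu^{1/2}f(\nu)$.
\end{theorem}

\begin{proof}
By the first paragraph of the proof of Theorem \ref{adjoint:thm}, the adjoint of $\mathsf{T}_j(y)$ is $\mathsf{T}_j(\bar y)=\mathsf{T}_j(-y)$. This gives unitarity.

Every $\nu\in X$ is joined to $0$ within $X$ by steps $s_j$ and $\omega\in\Omega$. Indeed, if $a_j(\nu)<0$ then $s_j\nu\in X$ by Lemma \ref{nodes:lem}, and finitely many such steps lead to $P\cap\overline{\mathcal{A}}=\Omega(0)$. Take a shortest path from $0$ to $\nu$ within $X$, and let $w^{-1}$ be the composite of its steps. By Lemma \ref{boundary:lem}, $(\mathsf{T}_w(\xi)f)(0)$ is a nonzero multiple of $f(\nu)$ plus a combination of values at points closer to $0$. On the other hand $w=v\tau_\nu$ with $v\in W$, and $B_{a_j}(x_0)=0$ for $j\geq1$, so this functional is a multiple of $f\mapsto(\mathsf{Y}_\nu f)(0)$. By induction on the distance, the elements $Z_\nu$ exist. They form a basis as in Proposition \ref{basis:prp}. A joint eigenvector $f$ has $f(0)\neq0$, and $Z_\nu$ acts on it by $S_{\nu,f}/S_{0,f}$. One concludes as in Theorem \ref{verlinde:thm}.
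\end{proof}

\section{Degenerations and signs}\label{sec6}

\subsection{Unit coupling}
Let all $\g_\alpha=1$ and write $\rho=\rho_1$. In the untwisted case $h_1$ is the dual Coxeter number, and the Wess-Zumino-Witten fusion coefficients are given by the Kac-Walton formula \cite[Exercise 13.35]{kac}, \cite{wal}:
\begin{equation}\label{KW}
\mathcal{N}^\kappa_{\lambda,\mu}=\sum_{w\in W\ltimes(m+h_1)\hat Q^\vee}\det(w')\operatorname{mult}_\mu\bigl(w(\rho+\kappa)-\rho-\lambda\bigr).
\end{equation}
Here $\operatorname{mult}_\mu$ denotes the weight multiplicities of the irreducible representation with highest weight $\mu$. In the twisted case we take Eq. \eqref{KW} as the definition (cf. \cite{hon}).

\begin{theorem}[Wess-Zumino-Witten Degeneration]\label{wzw:thm}
For every $p$ one has $N^\kappa_{\lambda,\mu}(1;p)=\mathcal{N}^\kappa_{\lambda,\mu}$. In the untwisted case $S$ is then the Kac-Peterson matrix, up to the order of its columns.
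\end{theorem}

\begin{proof}
At first let $L>h_1$ be arbitrary. Put $\delta(x)=\prod_{\alpha\in R^+}[\ip{x}{\hat\alpha}]$, which is anti-invariant under $W\ltimes L\hat Q^\vee$. As $k_\alpha=u_\alpha$, the product $V_\nu$ telescopes to $\delta(x+\nu)/\delta(x)$. We show that $K_\mu=\delta D_\mu\delta^{-1}$ has constant coefficients.

We begin with $\mu=\vartheta$. The roots with $\ip{\vartheta}{\alpha}>0$ are the positive roots made negative by $s_\vartheta$, so
\begin{equation*}
\sum_{\ip{\vartheta}{\alpha}>0}k_\alpha\hat\alpha=\hat\rho-s_\vartheta\hat\rho=-y_0\hat\vartheta .
\end{equation*}
By Eq. \eqref{phi}, every term of $U$ \eqref{U} is thus periodic under $L\gamma$ and $L'\gamma$ for all coweights $\gamma$ of $\hat R$. The numerator of $B_{\nu^\vee}$ cancels the denominator $[z_{\nu^\vee+1}]$, so $U$ has at most simple poles, along $\ip{x}{\hat\alpha}\in\Gamma$. Invariance under $W$ rules out a pole on $\ip{x}{\hat\alpha}=0$, and periodicity rules out the others. Hence $U$ is constant, and every $K_\mu$ commutes with $M=\sum_{\nu\in W\vartheta}\tau_\nu$.

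For small regular $\eta\in\h$, the coefficients of $K_\mu$ have no poles on $\h+i\eta$. Expand them there in Fourier series: $K_\mu=\sum_\gamma e^{2\pi i\ip{x}{\gamma}/L}K_{\mu,\gamma}$, where $\gamma$ runs over the weights of $\hat R$ and $K_{\mu,\gamma}$ has constant coefficients. Commutation with $M$ says that
\begin{equation*}
\Bigl(\sum_{\nu\in W\vartheta}\bigl(e^{2\pi i\ip{\nu}{\gamma}/L}-1\bigr)\tau_\nu\Bigr)K_{\mu,\gamma}=0 .
\end{equation*}
The numbers $\ip{\nu}{\gamma}$ are rational. For irrational $L$ and $\gamma\neq0$ the first factor is therefore nonzero, and $K_{\mu,\gamma}=0$ because $\mathbb{C}[P]$ is a domain. By continuity, $K_\mu$ has constant coefficients for all $L$.

Thus $K_\mu=\sum_{\nu\in W\mu}\tau_\nu+(\text{lower orbit sums})$. By triangularity there is $H_\mu\in\mathcal{R}$ with
\begin{equation*}
\delta H_\mu(D)\delta^{-1}=\sum_\nu\operatorname{mult}_\mu(\nu)\tau_\nu .
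\end{equation*}
Now set $L=m+h_1$, apply this identity to $\delta F$ with $F\in\mathcal{O}^W$, and evaluate at $\rho+\lambda$. This is legitimate since both sides belong to $\mathcal{O}$. The anti-invariance of $\delta F$ gives, for $\lambda,\mu,\kappa\in\Lm$,
\begin{equation*}
H_\mu(D)_{\lambda,\kappa}=\mathcal{N}^\kappa_{\lambda,\mu}\frac{\delta(\rho+\kappa)}{\delta(\rho+\lambda)}=\mathcal{N}^\kappa_{\lambda,\mu}\frac{c_\lambda}{c_\kappa}.
\end{equation*}
By Weyl's character formula, $\mathcal{N}^\kappa_{0,\mu}$ is $1$ for $\kappa=\mu$ and $0$ otherwise. Eq. \eqref{multiplication} with $\lambda=0$ then shows that $H_\mu\equiv P_\mu$, and Eq. \eqref{N} gives $N=\mathcal{N}$.

Finally, $d_\lambda=1$ by telescoping in Eq. \eqref{cDelta}. So $S$ is a unitary matrix with positive row $0$ whose ratios $S_{\lambda,\e}/S_{0,\e}$ are the characters of the fusion ring. These properties determine the Kac-Peterson matrix up to the order of the columns.
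\end{proof}

\subsection{Trigonometric limit}
Let $M_\lambda\in\mathbb{C}[P]^W$ be the monic Macdonald polynomials for the weight $\prod_{\alpha\in R}(e^\alpha;q_\alpha)_\infty/(t_\alpha e^\alpha;q_\alpha)_\infty$. They are rational in the parameters, which we specialize to $q_\alpha=e^{2\pi iu_\alpha/L}$ and $t_\alpha=e^{2\pi ik_\alpha/L}$.

\begin{proposition}[Macdonald Degeneration]\label{macdonald:prp}
As meromorphic functions of $(L,\g)$, the $c^\kappa_{\lambda,\mu}(L,\g;0)$ are the structure constants of the basis $M_\lambda$.
\end{proposition}

\begin{proof}
It suffices to take $(L,\g)$ in general position. We use the following facts from \cite[Chapters 4, 5]{mac} and \cite{che:book}. At $p=0$ the operators $e^{\pi ik_j/L}+B_{a_j}(s_j-1)$ and $\Omega$ generate a representation of the extended affine Hecke algebra. Any element of this algebra that preserves invariant functions acts on them as a Macdonald operator $\sum_\nu A_{f,\nu}\tau_\nu$ for some $f\in\mathbb{C}[P]^W$, and the passage from $f$ to this operator is an injective homomorphism. By the duality and evaluation theorems, $f=\sum_{\kappa\in\Lambda}A_{f,\kappa}(\rho_\g)c_\kappa M_\kappa$.

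For $p=0$ we have $\phi(z,y)=\frac\pi L(\cot\frac{\pi z}L+\cot\frac{\pi y}L)$, so $T_j(y)$ differs from $B_{a_j}(s_j-1)$ by a constant. Hence $D_\mu$ is the Macdonald operator of some $f_\mu$. Comparison with Eq. \eqref{P} shows that the homomorphism $\mathrm{e}_\mu\mapsto f_\mu$ sends $P_\kappa$ to $M_\kappa$.
\end{proof}

At $p=0$, Eq. \eqref{limit} thus expresses $N^\kappa_{\lambda,\mu}$ as a limit of Macdonald's structure constants.

\subsection{Negative structure constants}

\begin{theorem}[Failure of Positivity]\label{sign:thm}
Suppose that $R$ is not of type $A$ and that all couplings have the same value $\g>1$. Then for every $p$ and all sufficiently large even $m$ there is $\lambda\in\Lm$ with $N^\lambda_{\lambda,\vartheta}(\g;p)<0$.
\end{theorem}

\begin{proof}
We compute the limit of $U(\rho_\g+\lambda)$ as $m\to\infty$ for three choices of $\lambda$. In each of them $\lambda/m$ tends to a vector $v$, and we specify a base of the root system $R_v=\{\alpha\in R\mid\ip{v}{\hat\alpha}\in\mathbb{Z}\}$.
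\begin{enumerate}
\item[(a)] $\lambda=0$. Here $R_v=R$, with its usual base.
\item[(b)] $R$ is simply laced and $\lambda=m\varphi/2$. The base consists of $-\varphi$ and the $n-1$ simple roots orthogonal to $\varphi$.
\item[(c)] $R$ is not simply laced and $\lambda=\lfloor\varepsilon m\rfloor\varpi$, where $\varpi$ is the sum of the $\varpi_j$ with $\alpha_j$ long and $0<\varepsilon<1/\ip{\varpi}{\varphi^\vee}$. The base consists of the short simple roots.
\end{enumerate}
For $\alpha\in R_v$ let $\operatorname{ht}\alpha$ be the height of $\alpha^\vee$ in $R_v^\vee$. Then $\ip{\rho_\g+\lambda}{\hat\alpha}\equiv k_\alpha\operatorname{ht}\alpha$ modulo $L$; in case (b) this uses $\ip{\rho_\g+\lambda}{\hat\varphi}=L-\g$. For $\alpha\notin R_v$, the quotient $\ip{\rho_\g+\lambda}{\hat\alpha}/L$ tends to a noninteger. Since $\g>1$, we have $1+\g\operatorname{ht}\alpha\neq0$, so no denominator in Eq. \eqref{U} vanishes for large $m$. As $[z]\to z$ for fixed $z$, we obtain
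\begin{gather*}
U(\rho_\g+\lambda)\to-\frac{k_\vartheta}{y_0}\sum_{\nu\in W\vartheta}\pi_\nu-\sum_{\nu\in W\vartheta\cap R_v}\frac{\g\,\pi_\nu}{1+\g\operatorname{ht}\nu},\\
\pi_\nu=\prod_{\alpha\in R_v,\ \ip{\nu}{\alpha}>0}\Bigl(1+\frac1{\operatorname{ht}\alpha}\Bigr).
\end{gather*}

The product $\pi_\nu$ vanishes unless $\nu$ is dominant for $R_v$. Moreover, its sum over an orbit $O$ of the Weyl group of $R_v$ is $|O|$. To see this, replace $\operatorname{ht}\alpha$ by $\ip{x}{\alpha^\vee}$. The sum becomes an invariant rational function with at most simple poles on the mirrors, hence a polynomial, and it tends to $|O|$ along regular rays.

The first term of the limit is therefore the same in all three cases. For the second, let $R_i$ be the irreducible components of $R_v$, let $h_i$ be their Coxeter numbers, and let $n_i$ be the number of simple roots of $R_i$ in $W\vartheta$. The set $R_i\cap W\vartheta$ is a single orbit of size $n_ih_i$, whose dominant element has $\operatorname{ht}=h_i-1$. The second term thus equals
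\begin{equation*}
-\g\sum_i\frac{n_ih_i}{1+(h_i-1)\g}.
\end{equation*}
In cases (b) and (c) the sum $\sum_in_i$ has the same value as in case (a). Each $R_i$ is then conjugate to a proper parabolic subsystem, so $h_i$ is smaller than the Coxeter number $h$ of $R$. By Corollary \ref{pieri:cor},
\begin{equation*}
N^\lambda_{\lambda,\vartheta}(\g;p)\to\g(1-\g)\sum_i\frac{n_i(h-h_i)}{\bigl(1+(h-1)\g\bigr)\bigl(1+(h_i-1)\g\bigr)}<0 .\qedhere
\end{equation*}
\end{proof}

The argument does not apply in type $A$, where $R_v$ has rank $n$ only if $R_v=R$. Nonnegativity in that type would imply, at $p=0$ and for $m\to\infty$, the nonnegativity of the structure constants of the Jack polynomials predicted by Stanley \cite{sta}. We do not settle this question.

\end{document}
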